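\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{notn}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\tmin}{\otimes_{\min}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\dist}{dist}

\title{A noncommutative Oka principle: Banach algebras with a Spanier--Whitehead dual have nuclear $C^*$-models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that a complex Banach algebra with a Spanier--Whitehead dual has the $K$-theory of a separable nuclear $C^*$-algebra, naturally and with arbitrary Banach algebra coefficients. No involution, amenability or bootstrap hypothesis is needed. The same holds for the telescope of any trace-class endomorphism. Hence the universal coefficient theorem (UCT) for nuclear $C^*$-algebras would imply the K\"unneth formula for all Banach algebras with a dual, and a counterexample to the UCT may be sought among non-selfadjoint algebras. The main ingredient is that a bounded one-dimensional chain of commuting idempotents always has a selfadjoint ground state algebra.
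\end{abstract}

\tableofcontents

\section{Introduction}

Bivariant $K$-theory now exists as a stable $\infty$-category for several classes of algebras. For $C^*$-algebras, including Real and graded ones, see \cite{BD,Dat}. The related work \cite{AS} treats $K$-theory of graded Banach algebras, and \cite{DM} constructs bivariant theories for bornological algebras. Dualizable objects and trace-class morphisms are central to the structure of such categories \cite{MN}. It is therefore natural to ask whether one gains new dualizable objects by giving up the involution and the $C^*$-identity.

For commutative Banach algebras, the Oka principle of Novodvorskii and Taylor \cite{Nov,Tay} says that the Gelfand transform is an isomorphism on $K$-theory. A noncommutative Banach algebra has no Gelfand transform. The noncommutative Oka principle of Bost \cite{Bos} compares two algebras that are both given in advance. In this article we construct the $C^*$-algebra from duality alone, and it turns out to be nuclear.

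Write $\otimes$ for the projective tensor product. A \emph{trace-class endomorphism} of a Banach algebra $A$ consists of a Banach algebra $B$, an analytic $K$-homology class on $A\otimes B$, and a class $x\in K_0(B\otimes A)$; see Definition~\ref{defi:pairing}. Multiplying by $x$ and then contracting with the $K$-homology class gives an endomorphism $T$ of $K_*(D\otimes A)$ for every Banach algebra $D$. We say that $A$ \emph{has a dual} if these data can be chosen so that $T$ is the identity for all $D$. This is what one of the two zigzag identities of Spanier--Whitehead duality says on $K$-theory.

\begin{thm}\label{thm:main}
Let $T$ be a trace-class endomorphism of a complex Banach algebra $A$. There is a separable nuclear $C^*$-algebra $N$ with the following properties.
\begin{enumerate}
\item There is an isomorphism, natural in the Banach algebra $D$,
\[
\colim\bigl(K_*(D\otimes A)\xrightarrow{T}K_*(D\otimes A)\xrightarrow{T}\cdots\bigr)\cong K_*(D\otimes N).
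\]
\item If $D$ is a separable $C^*$-algebra, then $K_*(D\otimes N)\to K_*(D\tmin N)$ is an isomorphism.
\end{enumerate}
In particular, if $A$ has a dual, then $K_*(D\otimes A)\cong K_*(D\otimes N)$ naturally in $D$.
\end{thm}

In the last situation we call $N$ a \emph{model} of $A$. The coefficients carry the content of the theorem, since any two countable abelian groups are the $K$-groups of a commutative $C^*$-algebra. With coefficients, the theorem ties Banach algebras to the UCT problem of Rosenberg and Schochet \cite{RS}.

\begin{cor}\label{cor:main}
\hfill
\begin{enumerate}
\item A Banach algebra with a dual has a Kirchberg algebra as a model. If $A,A'$ have models $N,N'$, then $K_*(A\otimes A')\cong K_*(N\tmin N')$.
\item Suppose that all separable nuclear $C^*$-algebras satisfy the UCT. If $A$ has a dual, then $K_*(A)$ is finitely generated, and for every Banach algebra $D$ there is a K\"unneth sequence
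\[
0\to K_*(D)\otimes_{\mathbb Z}K_*(A)\to K_*(D\otimes A)\to \operatorname{Tor}(K_*(D),K_{*-1}(A))\to 0.
\]
\item Suppose that a Banach algebra $A$ with $K_*(A)=0$, for instance a radical one, has a trace-class endomorphism with $T^nx\neq0$ for all $n$. Then some separable nuclear $C^*$-algebra fails the UCT.
\end{enumerate}
\end{cor}

We indicate the idea of the proof. Iterating $T$ produces a half-infinite row of tensor factors, with an idempotent representing $x$ on each pair of neighbours. These idempotents almost commute. If they were selfadjoint, compression to their common range would at once give a generalized inductive limit in the sense of Blackadar and Kirchberg \cite{BK}, hence a nuclear $C^*$-algebra.

Here they are not selfadjoint, and the adjoint of one need not almost commute with the next. Products of $n$ of them can have exponentially large norm, so one cannot average over the group of symmetries they generate. The new point is Theorem~\ref{thm:chain}: the compressions nevertheless form a $C^*$-algebra. The estimate behind it is a form of the martingale condition from the theory of gapped spin chains \cite{FNW,Nac}. We derive it from commutativity and a norm bound, with no finite-dimensionality and no transfer operator.

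We now mention the closest earlier results on duality. Kaminker--Schochet \cite{KS} and Emerson--Meyer \cite{EM} determine which $C^*$-algebras in the bootstrap class have duals. Nishikawa--Proietti \cite{NP} show that a group with their form of Spanier--Whitehead duality has a reduced $C^*$-algebra satisfying the UCT. There a nuclear algebra is supplied by the classifying space for proper actions. Datta--Mukherjee \cite{DM} prove a UCT for bornological algebras in the localizing subcategory generated by $\C$. Theorem~\ref{thm:main} assumes neither a geometric model nor a cell structure.

The article has the following limits. We do not settle the UCT problem, and we know no algebra with a dual whose model lies outside the bootstrap class. We treat a single endomorphism and not an arbitrary sequence of trace-class morphisms, because the proof needs a uniform norm bound. We do not address uniqueness of the model.

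\subsection{Organization of the article}
Section 2 collects facts on $K$-theory with Banach coefficients and defines trace-class endomorphisms. Section 3 proves the theorem on chains of idempotents and uses no $K$-theory. Section 4 turns a trace-class endomorphism into a chain. Section 5 computes the $K$-theory of the resulting $C^*$-algebra and proves Theorem~\ref{thm:main}. Section 6 deduces Corollary~\ref{cor:main}.

\section{Background on $K$-theory with Banach coefficients}

\begin{notn}
All algebras are complex, homomorphisms of Banach algebras are bounded, and units have norm one. We put $S=C_0(\T\setminus\{1\})$ and write $\mathcal K$ for the compact operators. A map applied to one leg of a tensor keeps its name. Classes in $K_0$ will be represented by idempotents, with matrices absorbed into a coefficient algebra.
\end{notn}

\subsection{Exactness and almost idempotents}

\begin{lem}\label{lem:functor}
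Let $D$ be a Banach algebra.
\begin{enumerate}
\item If $J$ is a closed ideal with a contractive approximate unit in a Banach algebra $X$, then $0\to D\otimes J\to D\otimes X\to D\otimes(X/J)\to0$ is exact.
\item If $X$ is the closure of an increasing union of closed subalgebras $X_n$, each the range of a contractive linear projection, then $K_*(D\otimes X)=\colim K_*(D\otimes X_n)$.
\item On separable $C^*$-algebras, $K_*(D\otimes-)$ factors through $E$-theory, has long exact sequences, and preserves countable direct sums.
\end{enumerate}
\end{lem}

\begin{proof}
Multiplication by the approximate unit gives contractions $X\to J$ that converge pointwise to the identity on $J$. So $D\otimes J\to D\otimes X$ is isometric. Since $\otimes$ preserves cokernels, Assertion 1 follows. In Assertion 2 the algebras $D\otimes X_n$ are closed subalgebras of $D\otimes X$ with dense union, so continuity of $K$-theory applies.

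The functor in Assertion 3 is homotopy invariant. It is half exact by Assertion 1. It is stable and preserves countable sums by Assertion 2. Now use the universal property of $E$-theory \cite{Hig,CH}; see also \cite[Section 6.2]{Dat}.
\end{proof}

Every $E$-class is a zigzag of $*$-homomorphisms. Hence the action of $E$-classes commutes with natural transformations, in particular with change of $D$ and with external products. The cone extension gives $K_1(D\otimes X)\cong K_0(D\otimes S\otimes X)$. A statement about $K_0$ that is natural in $D$ thus contains the statement about $K_1$, and we mostly discuss $K_0$.

If $\|w^2-w\|<1/4$, then $w$ has a class $[w]$ in $K_0$, namely that of the idempotent
\[
\tfrac12+(w-\tfrac12)\bigl(1+4(w^2-w)\bigr)^{-1/2}.
\]
This class is constant along paths of such elements. For bounded $\|w\|$ and small $\|w^2-w\|$, the idempotent is within $O(\|w^2-w\|)$ of $w$.

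For bounded sequences in Banach algebras that may vary with $n$, we write $u_n\sim v_n$ if $\|u_n-v_n\|\to0$. Two idempotents $g,h$ \emph{have the same range} if $gh=h$ and $hg=g$.

\begin{lem}\label{lem:range}
Let all sequences below be bounded.
\begin{enumerate}
\item If $u_nv_n\sim v_n$ and $v_nu_n\sim u_n$, then $[u_n]=[v_n]$ for large $n$.
\item Let $g_n,h_n$ be idempotents with the same range. Let $a_n$ be elements or multipliers with $a_n^2\sim a_n$ and $(1-h_n)a_nh_n\sim0$. Then $[a_ng_n]=[a_nh_n]$ for large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
In Assertion 1 we have $u_n^2\sim u_nv_nu_n\sim u_n$, and likewise for $v_n$. So $w_n=(1-s)u_n+sv_n$ satisfies $w_n^2\sim w_n$ uniformly in $s\in[0,1]$. In Assertion 2 we have $g_na_nh_n\sim a_nh_n$ and $h_na_ng_n\sim a_ng_n$. Hence Assertion 1 applies to $a_ng_n$ and $a_nh_n$.
\end{proof}

\subsection{Pairings and trace-class endomorphisms}

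\begin{defi}\label{defi:pairing}
\hfill
\begin{enumerate}
\item A \emph{pairing} of Banach algebras $A$ and $B$ consists of a separable $C^*$-algebra $\E$, homomorphisms $\pi_A:A\to\E$ and $\pi_B:B\to\E$ with commuting ranges, and a class $\varphi\in E_0(\E,\C)$.
\item Let $\pi:A\otimes B\to\E$ be the product of $\pi_A$ and $\pi_B$. For Banach algebras $X,Y$ define
\[
K_0(X\otimes A)\times K_0(B\otimes Y)\to K_0(X\otimes Y),\qquad y\bullet z=\varphi_*\pi_*(y\times z).
\]
\item A \emph{trace-class endomorphism} of $A$ is a pairing together with a class $x\in K_0(B\otimes A)$. It acts by $Ty=y\bullet x$. Its \emph{telescope} is the functor $D\mapsto\colim(K_0(D\otimes A),T)$.
\end{enumerate}
\end{defi}

\begin{rem}
We do not assume that $\pi_A(A)^*$ commutes with $\pi_B(B)$. For separable $A$ and $B$, an even Fredholm module over $A^+\otimes B^+$ on a Hilbert space gives a pairing, with $\E$ generated by the representation. Commuting homomorphisms into the Calkin algebra give an odd class. Odd classes fit the definition after $B$ is replaced by $B\otimes S$ and $\E$ by $C(\T)\tmin\E$.
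\end{rem}

\section{Chains of commuting idempotents}

Call a sequence of numbers $\eta_n$ \emph{negligible} if $R^n\eta_n\to0$ for every $R>0$. In this section $M$ is a unital $C^*$-algebra, and $M_0\subseteq M_1\subseteq\cdots$ are unital $C^*$-subalgebras with dense union.

\begin{defi}
A \emph{chain} in $M$ is a bounded sequence of commuting idempotents $e_1,e_2,\dots$ such that $e_j$ commutes with $M_{j-1}$ and $\max_{j<n}\dist(e_j,M_n)$ is negligible.
\end{defi}

Fix a chain, and $c\geq1$ with $\|e_j\|\le c$ for all $j$. The orthogonal projection with the same range as an idempotent $g$ is
\begin{equation}\label{eq:rp}
g(g+g^*-1)^{-1},\qquad\text{where }(g+g^*-1)^2=1+(g-g^*)^*(g-g^*)\geq1.
\end{equation}
For $1\le k\le n$ put $E_{k,n}=e_ke_{k+1}\cdots e_{n-1}$, with $E_{n,n}=1$. Let $\Pi_{k,n}$ be its range projection. These projections decrease in $n$ and increase in $k$, and $\Pi_{k,n}$ commutes with $M_{k-1}$.

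\begin{lem}\label{lem:chain}
\hfill
\begin{enumerate}
\item $\max_{k\le n}\dist(\Pi_{k,n},M_n)$ is negligible.
\item For $k<n$, the elements $e_k\Pi_{k+1,n}$ and $e_{n-1}\Pi_{k,n-1}$ are idempotents with the same range as $\Pi_{k,n}$.
\item For $y\in M_k$ we have $(1-\Pi_{k,n})y\Pi_{k,n}=(1-\Pi_{k,n})[y,e_k]\Pi_{k,n}$.
\item The numbers $\eta_n=\sup_{k\le n<m}\|(1-\Pi_{k,m})\,e_n\Pi_{k,n}\Pi_{n+1,m}\|$ tend to zero.
\end{enumerate}
\end{lem}

\begin{proof}
The product $E_{k,n}$ has norm at most $c^n$ and has negligible distance from $M_n$. Assertion 1 now follows from \eqref{eq:rp}. Assertion 2 holds because each $e_j$ preserves the range of each $E_{k,n}$.

Assertion 3 is trivial for $k=n$. For $k<n$, the element $y$ commutes with $\Pi_{k+1,n}$, so
\[
y\Pi_{k,n}=ye_k\Pi_{k,n}=[y,e_k]\Pi_{k,n}+e_k\Pi_{k+1,n}\,y\,\Pi_{k,n}.
\]
By Assertion 2, the last term is killed by $1-\Pi_{k,n}$.

For Assertion 4, use $e_n\Pi_{k,n}=E_{k,n+1}\Pi_{k,n}$ and $E_{k,n+1}\Pi_{n+1,m}=E_{k,m}\Pi_{n+1,m}$ to write
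\[
e_n\Pi_{k,n}\Pi_{n+1,m}=E_{k,m}\Pi_{n+1,m}\Pi_{k,n}+E_{k,n+1}[\Pi_{k,n},\Pi_{n+1,m}].
\]
The first term is killed by $1-\Pi_{k,m}$. The second has norm at most $2c^n\dist(\Pi_{k,n},M_n)$, since $\Pi_{n+1,m}$ commutes with $M_n$.
\end{proof}

The next proposition is the main estimate of the article. Convergence in the strong topology would be automatic. What matters is that it holds in norm.

\begin{prop}\label{prop:cluster}
For every $k$ and every $y\in M$,
\[
\lim_{n\to\infty}\ \sup_{m\geq n}\ \|(\Pi_{k,n}-\Pi_{k,m})\,y\,\Pi_{k,m}\|=0.
\]
\end{prop}

\begin{proof}
By density we may assume that $y$ is a contraction in $M_l$ with $l\geq k$. Represent $M$ faithfully on a Hilbert space $H$. Let $a\geq l$ and $m\geq2a$. Let $\xi$ be a unit vector in $\Pi_{k,m}H$, and put $v=y\xi$ and $v_n=\Pi_{k,n}v$.

Let $l\le n<m$. The projection $\Pi_{n+1,m}$ commutes with $y$ and fixes $\xi$, so it fixes $v$. By Lemma~\ref{lem:chain}.4, the vector $e_nv_n$ is within $\eta_n$ of $\Pi_{k,m}H$. Since $e_n$ fixes $v_{n+1}$,
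\[
v_n-e_nv_n=(1-e_n)(v_n-v_{n+1}).
\]
The point of $\Pi_{k,m}H$ nearest to $v_n$ is $v_m$. Therefore
\begin{equation}\label{eq:key}
\|v_n-v_m\|\le(1+c)\,\|v_n-v_{n+1}\|+\eta_n .
\end{equation}
Thus a single increment controls the sum of all the later ones.

The increments $v_n-v_{n+1}$ are pairwise orthogonal, and their squared norms add up to at most $1$. So $\|v_n-v_{n+1}\|\le a^{-1/2}$ for some $n$ with $a\le n<2a$. This $n$ depends on $\xi$. However, $\|v_j-v_m\|$ is non-increasing in $j\le m$, so \eqref{eq:key} gives
\[
\|v_j-v_m\|\le(1+c)\,a^{-1/2}+\sup_{n\geq a}\eta_n\qquad(2a\le j\le m).
\]
The right side is independent of $\xi$ and $m$, and tends to zero as $a\to\infty$.
\end{proof}

Let $\mathcal C=\ell^\infty(M)/c_0(M)$, which contains $M$ as the constant sequences. Let $\Pi_k\in\mathcal C$ be the class of $(\Pi_{k,n})_n$, and let $N_k$ be the closure of $\Pi_kM\Pi_k$.

\begin{thm}\label{thm:chain}
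\hfill
\begin{enumerate}
\item $N_k$ is a $C^*$-subalgebra of $\mathcal C$, and it is contained in the closure of $M\Pi_k$.
\item $\Pi_k\in N_{k+1}$ and $N_k=\Pi_kN_{k+1}\Pi_k$.
\item The $C^*$-algebra $N=\overline{\bigcup_kN_k}$ satisfies $MN+NM\subseteq N$. Each of its elements is represented by a bounded sequence $(z_n)$ with $z_n\in M_n$.
\item If $M$ is separable and nuclear, then so is $N$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:cluster}, $\Pi_ky\Pi_k=\lim_n\Pi_{k,n}y\Pi_k$ in norm. It follows that
\[
(\Pi_ky'\Pi_k)(\Pi_ky\Pi_k)=\lim_n\Pi_k(y'\Pi_{k,n}y)\Pi_k\in N_k.
\]
Since $N_k$ is selfadjoint, Assertion 1 follows.

By Lemma~\ref{lem:chain}.2, $\Pi_k$ is the range projection of the idempotent $e_k\Pi_{k+1}=\Pi_{k+1}e_k\Pi_{k+1}$ of $N_{k+1}$. This gives Assertion 2.

For $y\in M_{j-1}$ and $z\in N_j$ we have $yz=(\Pi_jy\Pi_j)z\in N_j$. Together with Lemma~\ref{lem:chain}.1 and density, this gives Assertion 3.

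For Assertion 4 we use \cite[Proposition 5.1.3]{BK}: the limit of a generalized inductive system of nuclear $C^*$-algebras with completely positive contractive connecting maps is nuclear. Take the nuclear algebras $\Pi_{k,n}M\Pi_{k,n}$, $n\geq k$, with the compressions as connecting maps. The required asymptotic multiplicativity says that
\[
\Pi_{k,m}\,y'(\Pi_{k,n}-\Pi_{k,m})\,y\,\Pi_{k,m}\to0\qquad(m\geq n\to\infty),
\]
which holds by Proposition~\ref{prop:cluster}. The limit of this system is $N_k$. So each $N_k$ is nuclear, and hence so is $N$. Separability is clear.
\end{proof}

We call $N$ the \emph{ground state algebra} of the chain.

\section{From a trace-class endomorphism to a chain}

\subsection{A normal form}

Let $F$ be a separable unital nuclear $C^*$-algebra such that $\C\to F$ is a $KK$-equivalence. By Lemma~\ref{lem:functor} we may identify $K_*(X\otimes F)$ with $K_*(X)$ through the unit. Put $\mathfrak AF=C_b([0,\infty),F)/C_0([0,\infty),F)$. A separable $C^*$-subalgebra $\E\subseteq\mathfrak AF$ has a \emph{tautological class} in $E_0(\E,F)\cong E_0(\E,\C)$, since its inclusion is an asymptotic morphism.

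\begin{defi}
A trace-class endomorphism is \emph{normal} if the following hold for some such $F$.
\begin{enumerate}
\item $A$ and $B$ are unital, and $x=[p]$ for an idempotent $p\in B\otimes A$.
\item $\E\subseteq\mathfrak AF$, and $\varphi$ is the tautological class.
\item $\pi_A$ and $\pi_B$ are induced by point-norm continuous families of contractive unital homomorphisms $\alpha_t:A\to F$ and $\beta_t:B\to F$, $t\geq0$.
\end{enumerate}
\end{defi}

\begin{prop}\label{prop:normal}
It suffices to prove Theorem~\ref{thm:main} for normal trace-class endomorphisms.
\end{prop}

\begin{proof}
We modify the data in four steps.

\emph{Step 1: an asymptotic morphism.} Let $Z=\T^2\setminus\{(1,1)\}$, and let $\tau\in KK(C_0(Z),\C)$ be the restriction of the fundamental class. Using the two coordinates of $\T^2$, map $S\otimes A$ and $B\otimes S$ to $C_0(Z)\tmin\E$. The ranges commute, so $\tau\otimes\varphi$ defines a pairing.

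Let $u$ generate $K_1(S)$, and put $b=u\times u\in K_0(S\otimes S)$. The class $b\times x$ defines a trace-class endomorphism $T'$ of $S\otimes A$. Since $\tau$ sends $u\times u$ to $\pm1$, the Bott isomorphism
\[
K_0(D\otimes A)\to K_0\bigl((D\otimes S)\otimes(S\otimes A)\bigr),\qquad y\mapsto b\times y,
\]
takes $T$ to $\pm T'$. The sign does not affect the telescope. So if $N'$ satisfies the theorem for $T'$, then $S\tmin N'$ satisfies it for $T$.

Dadarlat and Loring \cite{DL} prove that $C_0(Z)$ is homotopy symmetric, because $Z$ is the complement of a point in a connected finite complex. This property passes to $C_0(Z)\tmin\E$. They also prove that for a separable homotopy symmetric algebra $C$, every class in $E_0(C,\C)$ is represented by a $*$-homomorphism $C\to\mathfrak A\mathcal K$; see also \cite[Section 6.3]{Dat}. Apply this to $\tau\otimes\varphi$, and embed $\mathcal K$ in $F=\mathcal O_\infty$ by $e_{ij}\mapsto s_is_j^*$. We may now assume condition 2.

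\emph{Step 2: units.} Replace $A,B,\E$ by $A^+,B^+,\E+\C1$. The new endomorphism of $K_0(D\otimes A^+)$ takes values in the summand $K_0(D\otimes A)$, and agrees there with the old one. The telescope is unchanged.

\emph{Step 3: lifts.} Replace $A$ by
\[
\{(a,f)\in A\oplus C_b([0,\infty),F):\pi_A(a)=[f]\},
\]
with the maximum norm and with $\alpha_t(a,f)=f(t)$. The projection to $A$ is onto, and its kernel is the contractible $C^*$-algebra $C_0([0,\infty),F)$. By Lemma~\ref{lem:functor}.1 it is a $K$-isomorphism with all coefficients. Do the same for $B$, and lift $x$. This gives condition 3.

\emph{Step 4: a single idempotent.} Replace $B$ by $\mathcal O_\infty\otimes B$ and $F$ by $\mathcal O_\infty\tmin F$. Use the families $1\otimes\alpha_t$ and $\mathrm{id}\otimes\beta_t$, enlarge $\E$ accordingly, and take the image of $x$. This does not change $T$. Now $B\otimes A$ contains $\mathcal O_\infty$ unitally. The isometries $s_i$ turn idempotent matrices into idempotents of $B\otimes A$, and $-[1]=[1-s_1s_1^*-s_2s_2^*]$. So $x$ is the class of an idempotent.
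\end{proof}

From now until the end of Section 5 we fix a normal trace-class endomorphism. For $v\in X\otimes A$ and $w\in B\otimes Y$, we form products and commutators of $\alpha_t(v)$ and $\beta_t(w)$ in $X\otimes F\otimes Y$. Expanding $v$ and $w$ in absolutely convergent series of elementary tensors shows that $[\alpha_t(v),\beta_t(w)]\to0$ as $t\to\infty$.

\begin{lem}\label{lem:formula}
\hfill
\begin{enumerate}
\item For every $R>0$ there is $\delta>0$ with the following property. Let $v,w$ as above have norm at most $R$. Suppose that $\|v^2-v\|$, $\|w^2-w\|$ and $\sup_{t\geq s}\|[\alpha_t(v),\beta_t(w)]\|$ are at most $\delta$. Then
\[
[v]\bullet[w]=[\alpha_s(v)\beta_s(w)].
\]
\item $(y\bullet x)\bullet z=y\bullet(x\bullet z)$ for all $y\in K_0(X\otimes A)$ and $z\in K_0(B\otimes Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal P_t\subseteq C_b([t,\infty),F)$ be the preimage of $\E$. The quotient map $\mathcal P_t\to\E$ is an $E$-equivalence, and the tautological class is its inverse followed by evaluation at $t$. For idempotents $v,w$, the element $\alpha(v)\beta(w)$ of $X\otimes\mathcal P_t\otimes Y$ lifts $\pi(v\otimes w)$. It is an almost idempotent when $t$ is large. So the formula holds for idempotents at all large times.

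In general, replacing $v$ and $w$ by the nearby idempotents changes $\alpha_t(v)\beta_t(w)$ by $O(\delta)$. Moreover $t\mapsto\alpha_t(v)\beta_t(w)$, $t\geq s$, is a path of elements that are idempotent up to $O(\delta)$. The constants depend only on $R$. This proves Assertion 1.

For Assertion 2 we may unitize $X$ and $Y$, and take $y=[v]$ and $z=[w]$ with $v,w$ idempotent. The elements $\alpha_s(v)\,(\beta_s\otimes\alpha_t)(p)\,\beta_t(w)$ of $X\otimes F\otimes F\otimes Y$ are almost idempotents for all large $s$ and $t$. By Assertion 1, their common class equals both sides.
\end{proof}

\subsection{Making the idempotents commute}

\begin{lem}\label{lem:straight}
For every $C\geq1$ there is $L\geq1$ with the following property. Let $\varepsilon_j>0$ satisfy $\sigma:=\sum_jL^j\varepsilon_j\le1/(3CL)$. Let $q_1,\dots,q_n$ be idempotents of norm at most $C$ in a unital Banach algebra, such that
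\[
\|[q_{j-1},q_j]\|\le\varepsilon_j,\qquad [q_i,q_j]=0\ \text{ for }|i-j|\geq2.
\]
Then there are commuting idempotents $q_1^{(n)},\dots,q_n^{(n)}$, given by formulas that do not depend on the algebra, such that:
\begin{enumerate}
\item $q_n^{(n)}=q_n$, and $q_j^{(n)}$ lies in the closed unital subalgebra generated by $q_j,\dots,q_n$;
\item $\|q_j^{(n)}-q_j^{(n-1)}\|\le L^{n-j}\varepsilon_n$ for $j<n$.
\end{enumerate}
\end{lem}

\begin{proof}
For idempotents $q,e$ of norm at most $C+1$ put
\[
r=eqe+(1-e)q(1-e)=q+[e,q](2e-1),\qquad
f(q,e)=\frac1{2\pi i}\oint_{|\zeta-1|=1/2}(\zeta-r)^{-1}\,d\zeta .
\]
The resolvent of $q$ on this circle is bounded in terms of $C$. By the Neumann series and the resolvent identity, there is $L$ such that the following holds whenever $\|[q,e]\|$ and $\|[q,e']\|$ are at most $1/L$. The element $f(q,e)$ is an idempotent in the closed unital subalgebra generated by $q$ and $e$, it commutes with $e$, and
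\[
\|f(q,e)-q\|\le L\|[q,e]\|,\qquad\|f(q,e)-f(q,e')\|\le L\|e-e'\|.
\]

Define $q_j^{(n)}=f(q_j,q_{j+1}^{(n)})$ for $j=n-1,\dots,1$. We argue by induction on $n$ and downward induction on $j$. The estimates already obtained give $\|q_{j+1}^{(n)}-q_{j+1}\|\le\sigma$. Hence $\|[q_j,q_{j+1}^{(n)}]\|\le3C\sigma\le1/L$, and $q_j^{(n)}$ is defined. The two inequalities for $f$ then give Assertion 2.

By construction $q_j^{(n)}$ commutes with $q_{j+1}^{(n)}$. For $i\geq j+2$, the element $q_i^{(n)}$ commutes with both $q_j$ and $q_{j+1}^{(n)}$, and therefore with $q_j^{(n)}$.
\end{proof}

Let $C=\max(1,\|p\|)$, and choose a negligible sequence $\varepsilon_n$ as in Lemma~\ref{lem:straight}. Choose times $t_1<t_2<\cdots$ such that, in $B\otimes F\otimes A$,
\begin{equation}\label{eq:times}
\|[\alpha_t(p),\beta_t(p)]\|\le\varepsilon_n\qquad(t\geq t_n).
\end{equation}

Let $M$ be the infinite $C^*$-tensor product of copies $F_1,F_2,\dots$ of $F$. Let $M_n$ be generated by $F_1,\dots,F_n$, and let $M^n$ be generated by $F_n,F_{n+1},\dots$. Both are ranges of conditional expectations. So their inclusions into $M$ stay isometric after projective tensoring. By Lemma~\ref{lem:functor}, the units identify $K_0(X\otimes M_n)$ and $K_0(X\otimes M)$ with $K_0(X)$. Define idempotents of norm at most $C$ by
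\[
p_n=(\beta_{t_n}\otimes\alpha_{t_{n+1}})(p)\in F_n\tmin F_{n+1},\qquad
P_n=\beta_{t_n}(p)\in F_n\otimes A,\qquad
Q_n=\alpha_{t_n}(p)\in B\otimes F_n .
\]
Thus $p_n$ links two neighbouring factors, $P_n$ attaches $A$ on the right, and $Q_n$ attaches $B$ on the left. By \eqref{eq:times}, each of $p_{n-1},Q_n$ commutes with each of $p_n,P_n$ up to $\varepsilon_n$.

\begin{prop}\label{prop:chain}
The limits $e_j=\lim_np_j^{(n)}$ exist, lie in $M^j$, and form a chain in $M$. Moreover:
\begin{enumerate}
\item $\|e_n-p_n\|\to0$ and $\|[Q_n,e_n]\|\to0$;
\item $\sup_{k\le n}\|(1-\Pi_{k,n})P_n\Pi_{k,n}\|\to0$ as $n\to\infty$;
\item $\sup_{n\geq k}\|(1-\Pi_{k,n})Q_k\Pi_{k,n}\|\to0$ as $k\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:straight} the limits exist, commute, and have norm at most $C+1$. For $j<n$ we have $p_j^{(n-1)}\in M_n$ and
\[
\|e_j-p_j^{(n-1)}\|\le\sum_{m\geq n}L^m\varepsilon_m,
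\]
which is negligible. So the $e_j$ form a chain, and Assertion 1 holds. Assertion 3 follows from Assertion 1 and Lemma~\ref{lem:chain}.3.

For Assertion 2, apply Lemma~\ref{lem:straight} to $p_1,\dots,p_{n-1},P_n$ in $M\otimes A$. It shows that each $p_j^{(n-1)}$ is within $L^n\varepsilon_n$ of an element commuting with $P_n$. So $\max_{j<n}\|[P_n,e_j]\|$ is negligible, and hence so is $\max_{k\le n}\|[P_n,E_{k,n}]\|$. Finally,
\[
(1-\Pi_{k,n})P_n\Pi_{k,n}=(1-\Pi_{k,n})[P_n,E_{k,n}]\Pi_{k,n}.\qedhere
\]
\end{proof}

\section{The $K$-theory of the ground state algebra}

Let $N$ be the ground state algebra of the chain of Proposition~\ref{prop:chain}. It is separable and nuclear by Theorem~\ref{thm:chain}. We construct a natural map $\Lambda$ from the telescope to $K_0(D\otimes N)$ and prove that it is bijective. By split exactness, bijectivity need only be checked for unital $D$. In this section $D$ and $X$ are unital.

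\subsection{The comparison map}

Let $N^n$ be the $C^*$-algebra of elements of $N$ that commute with $M_{n-1}$. Put
\[
R_n=Q_n\Pi_n\in B\otimes N^n .
\]
Lemma~\ref{lem:chain}.3 gives $R_n^2-R_n=-Q_n(1-\Pi_n)[Q_n,e_n]\Pi_n$. This tends to zero by Proposition~\ref{prop:chain}.1. So for large $n$ we have natural maps
\[
\Lambda_n:K_0(D\otimes A)\to K_0(D\otimes N),\qquad\Lambda_n(y)=y\bullet[R_{n+2}].
\]

\begin{lem}\label{lem:lambda}
Let $w_n\in X\otimes M_n\otimes A$ be a bounded sequence such that
\[
w_n^2\sim w_n,\qquad\sup_{t\geq t_{n+1}}\|[\alpha_t(w_n),\beta_t(p)]\|\to0 .
\]
Let $\bar w_n\in X\otimes M_{n+1}$ be obtained by applying $\alpha_{t_{n+1}}:A\to F_{n+1}$. Then $\Lambda_n[w_n]=[\bar w_n\Pi_{n+1}]$ for large $n$.
\end{lem}

\begin{proof}
The element $R_{n+2}$ is the image of $p$ under a linear contraction $A\to N^{n+2}$. So Lemma~\ref{lem:formula}.1 applies to $w_n$ and $R_{n+2}$ with $s=t_{n+1}$, once $n$ is large. Multiplication $M_n\otimes F_{n+1}\otimes N^{n+2}\to N$ is a homomorphism extending the inclusion of $N^{n+2}$. Therefore
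\[
\Lambda_n[w_n]=[\bar w_np_{n+1}\Pi_{n+2}]=[\bar w_ne_{n+1}\Pi_{n+2}].
\]
The idempotents $e_{n+1}\Pi_{n+2}$ and $\Pi_{n+1}$ have the same range. The hypothesis gives $[\bar w_n,e_{n+1}]\sim0$. Hence $(1-\Pi_{n+1})\bar w_n\Pi_{n+1}\sim0$ by Lemma~\ref{lem:chain}.3. Now apply Lemma~\ref{lem:range}.2.
\end{proof}

By \eqref{eq:times}, the lemma applies to $X=B$ and $w_n=p$. It gives $x\bullet[R_{n+2}]=[R_{n+1}]$ for large $n$. By Lemma~\ref{lem:formula}.2, we get $\Lambda_nT=\Lambda_{n-1}$ for all $n$ beyond a bound that does not depend on $D$. Thus the $\Lambda_n$ define a natural map
\[
\Lambda:\colim(K_0(D\otimes A),T)\to K_0(D\otimes N).
\]

\subsection{Surjectivity}

By Theorem~\ref{thm:chain}.3 there is a contractive homomorphism
\[
X\otimes N\to\prod_n(X\otimes M_n)\Big/\bigoplus_n(X\otimes M_n).
\]
For $q\in X\otimes N$ we write $(q_n)$ for a sequence representing its image.

\begin{lem}\label{lem:mult}
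\hfill
\begin{enumerate}
\item For $q,q'\in X\otimes N$ we have $q_nP_nq_n'\sim P_nq_nq_n'$ in $X\otimes M_n\otimes A$.
\item For $q\in X\otimes N_k$ we have $q_n\Pi_k\to q$ in $X\otimes N$.
\end{enumerate}
\end{lem}

\begin{proof}
By linearity and continuity we may take $X=\C$ and $q,q'\in N_k$. Both assertions then make sense for any $q\in\mathcal C$, and both are preserved under norm limits in $q$. By Theorem~\ref{thm:chain}.1 it suffices to treat $q=y\Pi_k$ with $y\in M_l$, and to take $q_n=y\Pi_{k,n}$.

Assertion 2 is now clear, since $\Pi_{k,n}\Pi_k=\Pi_k$. For Assertion 1, note that $q_n'\sim\Pi_{k,n}q_n'$ and that $y$ commutes with $P_n$ for $n>l$. Proposition~\ref{prop:chain}.2 gives
\[
y\Pi_{k,n}P_n\Pi_{k,n}q_n'\sim yP_n\Pi_{k,n}q_n'=P_n\,y\Pi_{k,n}\,q_n'.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:surj}
The map $\Lambda$ is surjective.
\end{prop}

\begin{proof}
The $N_k$ are corners of $N$. By Lemma~\ref{lem:functor}.2, the group $K_0(D\otimes N)$ is generated by classes of idempotents $q$ over the unital algebras $D\otimes N_k$. Fix such a $q$ and put $w_n=P_nq_n$.

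Lemma~\ref{lem:mult}.1 gives $w_n^2\sim w_n$. By \eqref{eq:times}, $\|[\alpha_t(w_n),\beta_t(p)]\|\le\varepsilon_{n+1}\|q_n\|$ for $t\geq t_{n+1}$. So Lemma~\ref{lem:lambda} shows that, for large $n$,
\[
\Lambda_n[w_n]=[u_n],\qquad u_n=p_nq_n\Pi_{n+1}\in D\otimes N.
\]
We compare $u_n$ with $q$. For $n\geq k$, each of $\Pi_k$, $\Pi_{n+1}$ and $e_n$ fixes $q$ under left multiplication. So Lemma~\ref{lem:mult}.2 gives
\[
u_nq=p_nq_n\Pi_kq\sim e_nq^2=q.
\]
Next, $q_n\sim\Pi_{k,n}q_n$, and $q_n$ commutes with $\Pi_{n+1}$. Hence $u_n\sim e_n\Pi_{k,n}\Pi_{n+1}q_n$, and Lemma~\ref{lem:chain}.4 gives $\Pi_ku_n\sim u_n$. Applying $\alpha_{t_{n+1}}$ to Lemma~\ref{lem:mult}.1 gives $q_np_nq_n\sim p_nq_n$. Therefore
\[
qu_n\sim q_n\Pi_ku_n\sim q_nu_n=q_np_nq_n\Pi_{n+1}\sim u_n.
\]
By Lemma~\ref{lem:range}.1, $[q]=[u_n]=\Lambda_n[w_n]$ for large $n$.
\end{proof}

\subsection{Injectivity}

By Lemma~\ref{lem:mult}.1, the rule $q\mapsto(P_nq_n)_n$ is a homomorphism of norm at most $C$ from $X\otimes N$ to $\prod_n(X\otimes M_n\otimes A)/\bigoplus_n(X\otimes M_n\otimes A)$. It induces
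\[
\Gamma:K_0(X\otimes N)\to\prod_nK_0(X\otimes A)\Big/\bigoplus_nK_0(X\otimes A),\qquad\Gamma[q]=([P_nq_n])_n .
\]
This formula is valid whenever $\|q^2-q\|<1/(4C)$.

\begin{lem}\label{lem:gamma}
For all large $k$ we have $\Gamma[R_k]=(T^{n-k+1}x)_n$.
\end{lem}

\begin{proof}
In this proof $\sim$ refers to $k\to\infty$, uniformly in $n\geq k$. Lemma~\ref{lem:range} applies in this sense, because it applies along every sequence of such pairs $(k,n)$.

Let $\Pi^\circ_{k,n}$ be the image of $\Pi_{k,n}$ under a conditional expectation onto $M_n$. Then $\Pi^\circ_{k,n}\sim\Pi_{k,n}$ by Lemma~\ref{lem:chain}.1. Put
\[
w_{k,n}=P_nQ_k\Pi^\circ_{k,n}\in B\otimes M_n\otimes A .
\]
We have $[P_n,Q_k]\sim0$. By Proposition~\ref{prop:chain}, both $P_n$ and $Q_k$ asymptotically preserve the range of $\Pi_{k,n}$. So $w_{k,n}^2\sim w_{k,n}$, and $\Gamma[R_k]=([w_{k,n}])_n$ for large $k$.

We compute these classes by induction on $n$. By \eqref{eq:times} and Lemma~\ref{lem:formula}.1, for large $k$,
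\[
[w_{k,k}]=[Q_kP_k]=Tx,\qquad T[w_{k,n}]=[p_nQ_k\Pi^\circ_{k,n}P_{n+1}].
\]
Moreover
\[
p_nQ_k\Pi^\circ_{k,n}P_{n+1}\sim(P_{n+1}Q_k)(e_n\Pi_{k,n}).
\]
The idempotent $e_n\Pi_{k,n}$ has the same range as $\Pi_{k,n+1}$, and the idempotent $P_{n+1}Q_k$ asymptotically preserves this range. By Lemma~\ref{lem:range}.2, $T[w_{k,n}]=[w_{k,n+1}]$ for all large $k$ and all $n\geq k$.
\end{proof}

\begin{prop}\label{prop:inj}
For all large $m$ and all $y\in K_0(D\otimes A)$ we have $\Gamma\Lambda_m(y)=(T^{n-m}y)_n$. In particular, $\Lambda$ is injective.
\end{prop}

\begin{proof}
We may take $y=[v]$ for an idempotent $v$. Let $r\in B\otimes N$ be an idempotent representing $[R_{m+2}]$. Write it as an absolutely convergent series $r=\sum_ib_i\otimes z^{(i)}$. Choose $r_n=\sum_ib_i\otimes z^{(i)}_n$ with $\|z^{(i)}_n\|\le\|z^{(i)}\|$. Then
\[
\|[\alpha_t(v),\beta_t(P_nr_n)]\|\le C\sum_i\|z^{(i)}\|\,\|[\alpha_t(v),\beta_t(b_i)]\|,
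\]
which tends to zero as $t\to\infty$, uniformly in $n$. Fix one sufficiently large $t$. Using Lemma~\ref{lem:formula}.1 twice, we get
\[
\Gamma(y\bullet[r])=\Gamma[\alpha_t(v)\beta_t(r)]=\bigl([\alpha_t(v)\beta_t(P_nr_n)]\bigr)_n=\bigl(y\bullet[P_nr_n]\bigr)_n .
\]
By Lemma~\ref{lem:gamma} and Lemma~\ref{lem:formula}.2, the right side is $(y\bullet T^{n-m-1}x)_n=(T^{n-m}y)_n$. So $\Lambda_m(y)=0$ implies that a power of $T$ kills $y$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assertion 1 follows from Propositions~\ref{prop:normal}, \ref{prop:surj} and~\ref{prop:inj}.

For Assertion 2, suspension and split exactness reduce us to $K_0$ and to a separable unital $C^*$-algebra $D$. Since $N$ is nuclear, the commuting inclusions of $D$ and $N$ define a $*$-homomorphism
\[
D\tmin N\to\prod_n(D\tmin M_n)\Big/\bigoplus_n(D\tmin M_n).
\]
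So $q\in D\tmin N$ has a representing sequence $q_n\in D\tmin M_n$. Lemma~\ref{lem:mult} extends by continuity from elementary tensors. Its first assertion now holds in $(D\tmin M_n)\otimes A$, and its second in $D\tmin N$. The inclusion $D\to D\tmin M_n$ is a $KK$-equivalence, so
\[
K_0\bigl((D\tmin M_n)\otimes A\bigr)\cong K_0(D\otimes A).
\]

Let $\Lambda'$ be the composite of $\Lambda$ with $K_0(D\otimes N)\to K_0(D\tmin N)$. By the above, $\Gamma$ factors through $K_0(D\tmin N)$. So $\Lambda'$ is injective by Proposition~\ref{prop:inj}.

Lemma~\ref{lem:lambda} holds for $w_n\in(D\tmin M_n)\otimes A$, with values in $K_0(D\tmin N)$. Indeed, its proof applies with the multiplication homomorphism $(D\tmin M_n)\otimes F_{n+1}\otimes N^{n+2}\to D\tmin N$. The proof of Proposition~\ref{prop:surj} then applies unchanged to an idempotent over $D\tmin N_k$. So $\Lambda'$ is surjective. Since $\Lambda$ and $\Lambda'$ are both bijective, Assertion 2 follows.
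\end{proof}

\section{Applications: the K\"unneth formula and the UCT problem}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We begin with Assertion 1. Every separable nuclear $C^*$-algebra is $KK$-equivalent to a Kirchberg algebra \cite[Proposition 8.4.5]{Ror}. By Lemma~\ref{lem:functor}, both properties in Theorem~\ref{thm:main} survive this replacement. Moreover
\[
K_*(A\otimes A')\cong K_*(A\otimes N')\cong K_*(N\otimes N')\cong K_*(N\tmin N').
\]

For Assertion 2, let $N$ be a model of $A$, with natural isomorphism $\Lambda$. The external product with a $K_0$-class is a difference of maps induced by homomorphisms of coefficient algebras. So $\Lambda$ commutes with external products, and also with the operations $y\bullet-$.

By hypothesis $N$ satisfies the UCT. So a free resolution of $K_*(N)$ is realized by an exact triangle $C_1\to C_0\to N$ in $KK$, where $C_0$ and $C_1$ are countable direct sums of copies of $\C$ and $S$; see \cite{RS}. Lemma~\ref{lem:functor}.3 gives $K_*(D\otimes C_i)=K_*(D)\otimes_{\mathbb Z}K_*(C_i)$. The long exact sequence of the triangle is therefore the K\"unneth sequence for $N$, natural in $N$. Transporting it along $\Lambda$ gives the sequence for $A$.

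Tensor products and $\operatorname{Tor}$ commute with filtered colimits. By the K\"unneth sequence, the class $\Lambda(x)\in K_0(B\otimes N)$ therefore comes from $K_0(B\otimes N_0)$ along some $f\in KK(N_0,N)$, where $N_0$ satisfies the UCT and has finitely generated $K$-theory. For $y\in K_0(D\otimes A)$ we obtain
\[
\Lambda(y)=\Lambda(y\bullet x)=y\bullet\Lambda(x)\in f_*K_0(D\otimes N_0).
\]
Taking $D=\C$ and $D=S$ shows that $K_*(A)$ is finitely generated.

For Assertion 3, let $N$ be given by Theorem~\ref{thm:main}. Taking $D=\C$ gives $K_*(N)=0$. Taking $D=B$ gives $K_0(B\otimes N)\neq0$, because $x$ survives in the telescope. So $N$ is not $KK$-equivalent to zero, by Lemma~\ref{lem:functor}.3. But the UCT and $K_*(N)=0$ would force $KK(N,N)=0$. Hence the separable nuclear $C^*$-algebra $N$ fails the UCT.
\end{proof}

\end{document}
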